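\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcounter{datablock}
\newcommand{\datablock}[2]{\par\medskip\refstepcounter{datablock}\noindent
\textbf{Data \thedatablock\ (#1).}\label{#2}\par\nopagebreak\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Computer-Free Proof that\\ Forest Independence Polynomials Are Unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numbers $i_0(F),i_1(F),\dots,i_{\alpha(F)}(F)$ of independent sets of each size in a
finite forest $F$ form a unimodal sequence. This statement, Erd\H{o}s Problem~993, has two
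earlier proofs, and both depend on large computations. We give a short proof that needs no
computer and uses only the uniform distribution on independent sets. A shelling of the
independence complex writes the size of a random independent set as a mixture of symmetric
binomial laws. Two inductions show that the centres of these laws vary little and that few
of the laws are narrow. It follows that the sequence is concave near its mean and has the
expected slope on a short interval on either side. Induction on a suitable leaf gives
monotonicity everywhere else. One estimate covers all $\alpha(F)\ge23$, and six rows of
constants, checked against Pascal's triangle, cover $5\le\alpha(F)\le22$.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if it spans no edge. Write $i_k(G)$
for the number of independent sets with $k$ vertices, $\alpha(G)$ for the largest size of
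such a set, and $I(G;x)=\sum_ki_k(G)x^k$ for the independence polynomial. A sequence is
\emph{unimodal} if no strict fall in it is followed later by a strict rise. Alavi, Malde,
Schwenk and Erd\H{o}s~\cite{AMSE} found that the sequence $(i_k(G))$ of a general graph can
rise and fall in any pattern, and they asked whether forests behave better.

\begin{conjecture}\label{conj}
The independence sequence of a tree, and more generally of a forest, is unimodal.
\end{conjecture}

Levit and Mandrescu~\cite{LM} showed that the last third of the sequence decreases. The
stronger property of log-concavity fails for some trees on $26$ vertices~\cite{KLYM}. In
2026, Fang, Lu, Nevo, Yao and Zheng~\cite{FLNYZ} settled Conjecture~\ref{conj} for all
sufficiently large forests by a central limit theorem, and Levit~\cite{Levit} strengthened
their conclusion. Zhang and Li~\cite{ZL} then settled it for all forests with computer
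assistance. Li, Vallier and Zhang~\cite{LVZ} gave a second proof, which rests on interval
arithmetic over tens of thousands of cells and on several hundred rational certificates.
We prove the same theorem without such computations.

\begin{theorem}\label{thm:main}
Every finite forest has a unimodal independence sequence.
\end{theorem}

The closest earlier work is~\cite{ZL} and~\cite{LVZ}, and we take our general method from
them. The method is to write the size of a random independent set as a binomial mixture,
to bound a variance and a Laplace transform of the mixture, and to average a pointwise
lower bound for a difference of binomial probabilities. No result of those papers is
assumed here. Three changes make the argument short.
\begin{enumerate}
\item The earlier proofs treat a whole window of ranks, and so a whole interval of
activities of the hard-core model. An induction on a leaf leaves us only the ranks near
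the mean at activity one.
\item Their mixture is taken over a fixed independent set. Ours is the $h$-triangle of
Bj\"orner and Wachs~\cite{BW}. It can be computed by removing pendant stars in any order,
so each estimate may use the order that suits it.
\item For the variance bound we need just one pendant star on which the rest of the tree
has little influence. A greedy descent from the root finds it.
\end{enumerate}

Section~\ref{sec:prelim} constructs the mixture. Section~\ref{sec:moment} deduces
Theorem~\ref{thm:main} from a statement about the ranks near the mean.
Section~\ref{sec:inputs} proves the two bounds on the mixture, and Section~\ref{sec:domain}
derives that statement from them. Section~\ref{sec:scope} says what is numerical in the
proof.

\section{Preliminaries}\label{sec:prelim}

In this section we construct the mixture (Lemma~\ref{lem:mix}) and express the first and
second differences of the sequence as averages over it (Lemma~\ref{lem:ker}).

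\subsection{Notation}

For a forest $F$ put $i(F)=I(F;1)$ and $\alpha=\alpha(F)$, and let $i_k=i_k(F)$ be zero for
$k<0$ and $k>\alpha$. Let $S$ be a uniformly random independent set of $F$, and put
$\mu=\mu(F)=\E|S|$. We write $N[v]$ for a closed neighbourhood and $x_+=\max(x,0)$.

In a rooted tree, $T_v$ consists of $v$ and its descendants, and a \emph{leaf} is a vertex
without children. A \emph{stem} is a vertex that has children, all of them leaves. A
\emph{leg} is a stem with exactly one child. Every rooted tree with an edge has a stem.

\subsection{The decomposition along a shelling}

For an independent set $A$ let $\operatorname{ext}(A)$ be the largest size of an independent
set containing $A$. Put
\[
\Phi_F(x,t)=\sum_Ax^{|A|}\,t^{\operatorname{ext}(A)} .
\]

\begin{lemma}[the mixture]\label{lem:mix}
There are unique nonnegative integers $h_{j,m}$ with
$\Phi_F=\sum_{j,m}h_{j,m}(tx)^j(t+tx)^m$. Let $(J,M)=(J_F,M_F)$ take the value $(j,m)$ with
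probability $2^mh_{j,m}/i(F)$.

\textup{(a)} $M\le\alpha$, and $|S|$ has the law of $J+\operatorname{Bin}(M,\frac12)$. In
particular $\E(2J+M)=2\mu$.

\textup{(b)} $(J,M)$ is the sum of independent copies of the pairs of the components of
$F$. For $K_1$ it equals $(0,1)$. For $K_2$ it equals $(0,1)$ or $(1,0)$, with
probabilities $\frac23$ and $\frac13$.

\textup{(c)} Let $F$ be a rooted tree and $u$ a stem with $d$ children. Put $G=F-T_u$,
$H=F-N[u]$ and $\theta=P(u\in S)=i(H)/i(F)$. Then $(J,M)$ has the law of $(J_G,M_G+d)$ with
probability $1-\theta$, and the law of $(J_H+1,M_H)$ with probability $\theta$.
\end{lemma}

\begin{proof}
The polynomial $\Phi$ is multiplicative over components, and $\Phi_{K_1}=t+tx$. In the
setting of (c), if $u\in A$ then $\operatorname{ext}(A)$ is one more than the value for
$A-u$ in $H$. If $u\notin A$, then some largest extension of $A$ contains all the children
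of $u$, because $u$ can be exchanged for them. So $\operatorname{ext}(A)$ is $d$ more than
the value for $A-T_u$ in $G$. Hence
\[
\Phi_F=(t+tx)^d\,\Phi_G+tx\,\Phi_H .
\]
The expansion therefore exists by induction. It is unique because $tx$ and $t+tx$ are
algebraically independent, and uniqueness gives (b) and (c). For (a), note that $\Phi_F$
has degree $\alpha$ in $t$, and put $t=1$.
\end{proof}

\emph{Credit.} Up to indexing, $(h_{j,m})$ is the $h$-triangle~\cite{BW} of the independence
complex. Its nonnegativity reflects the known shellability of that complex for chordal
graphs; see~\cite{Woodroofe}.

In the setting of (c) we have $\alpha(G)=\alpha-d$. If $u$ has a parent $w$, then $H=G-w$,
and if $u$ is the root, then $G$ and $H$ are empty. So
$\alpha-d-1\le\alpha(H)\le\alpha-d$. Put $p'=1-i(H)/i(G)$, the probability that $w$ is
occupied in $G$ (zero if $u$ is the root). Then $p'\le\frac12$ and
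\begin{equation}\label{eq:theta}
\theta=\frac{1-p'}{2^d+1-p'}\le\frac1{2^d+1}.
\end{equation}

\subsection{The two kernels}

For $y\equiv n\pmod2$ put $b_n(y)=2^{-n}\binom n{(n+y)/2}$, which is zero when $|y|>n$.
With $N=M+2$, the factorial formula gives
\begin{align*}
g(M,y)&:=b_M(y-1)-b_M(y+1)=\frac{2y}{M+1}\,b_{M+1}(y)&&(y\not\equiv M),\\
\kappa(M,y)&:=2b_M(y)-b_M(y-2)-b_M(y+2)=\frac{4(N-y^2)}{N(N-1)}\,b_N(y)&&(y\equiv M).
\end{align*}
The kernel $g$ is odd in $y$ and $\kappa$ is even. For real $x$ put $Y_x=2x-2J-M$, so that
$\E Y_x=2x-2\mu$. Lemma~\ref{lem:mix}(a) says that $i_k=i(F)\,\E b_M(Y_k)$, and we obtain
the following.

\begin{lemma}[differences as averages]\label{lem:ker}
For every integer $k$,
\[
i_k-i_{k+1}=i(F)\,\E g(M,Y_{k+1/2}),\qquad
2i_k-i_{k-1}-i_{k+1}=i(F)\,\E\kappa(M,Y_k).
\]
\end{lemma}

\section{The moment argument}\label{sec:moment}

Here we reduce Theorem~\ref{thm:main} to the next two statements, which are proved in
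Sections~\ref{sec:domain} and~\ref{sec:inputs} respectively. Define the nondecreasing
function
\[
\omega(\alpha)=\begin{cases}
1.6&5\le\alpha\le10,\\ 1.7&11\le\alpha\le14,\\ 2&15\le\alpha\le22,\\
0.6+0.4\sqrt{\alpha+2}&\alpha\ge23.\end{cases}
\]

\begin{proposition}[the shape near the mean]\label{prop:shape}
Let $F$ be a forest with $\alpha\ge5$, let $\omega=\omega(\alpha)$, and let $k$ be an
integer.

\textup{(a)} If $2k+1-2\mu\in[\omega,\omega+2]$, then $i_k>i_{k+1}$. If
$2k+1-2\mu\in[-\omega-2,-\omega]$, then $i_k<i_{k+1}$.

\textup{(b)} If $\alpha\ge6$ and $|2k-2\mu|\le\omega-1$, then $2i_k>i_{k-1}+i_{k+1}$.
\end{proposition}

\begin{lemma}[a balanced vertex]\label{lem:leaf}
Every forest with an edge has a vertex $\ell$ of degree one such that both
$\E(|S|\mid\ell\in S)$ and $\E(|S|\mid\ell\notin S)$ lie in $[\mu-1,\mu+1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
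First let $\alpha\le5$, and let $F$ have $n\ge1$ vertices. The vertices that can be added to
an independent $k$-set span a forest of independence number at most $\alpha-k$, so there
are at most $2(\alpha-k)$ of them. Hence $(k+1)i_{k+1}\le2(\alpha-k)i_k$, as in~\cite{LM},
and $i_3\ge i_4\ge\cdots$. If $n\ge5$, then $i_0\le i_1=n\le\binom{n-1}2\le i_2$. If $n\le4$,
then $i_0\le i_1$ and $3i_3\le(n-2)i_2$. In both cases the sequence is unimodal.

Now let $F$ be a counterexample with as few vertices as possible. Then $\alpha\ge6$, and
$F$ has an edge. Take $\ell$ from Lemma~\ref{lem:leaf}, with neighbour $u$. Then
\[
i_k(F)=i_k(F-\ell)+i_{k-1}(F-\ell-u).
\]
Both smaller forests have unimodal sequences and independence numbers between $5$ and
$\alpha$. Let $F'$ be one of them. At the least $k$ with
$2k+1-2\mu(F')\ge\omega(\alpha(F'))$, its sequence falls strictly, by
Proposition~\ref{prop:shape}(a). Being unimodal, it never rises after that. The means
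$\mu(F-\ell)$ and $1+\mu(F-\ell-u)$ of the two summands are at most $\mu+1$, and $\omega$ is
nondecreasing. So, with $\omega=\omega(\alpha)$, we get $i_k(F)\ge i_{k+1}(F)$ whenever
$2k+1-2\mu\ge\omega+2$. Proposition~\ref{prop:shape}(a), applied to $F$ itself, extends this
to $2k+1-2\mu\ge\omega$. In the same way, $i_k(F)\le i_{k+1}(F)$ whenever
$2k+1-2\mu\le-\omega$.

The remaining indices satisfy $|2k+1-2\mu|<\omega$. If $k-1$ and $k$ are both among them,
then $|2k-2\mu|<\omega-1$, and Proposition~\ref{prop:shape}(b) gives
$i_{k+1}-i_k<i_k-i_{k-1}$. So the differences $i_{k+1}-i_k$ are first nonnegative, then
decreasing, then nonpositive. The sequence is unimodal, a contradiction.
\end{proof}

\section{The inputs}\label{sec:inputs}

This section is the only place where the proof of Proposition~\ref{prop:shape} looks inside
the forest. It establishes Lemma~\ref{lem:leaf} and the following two bounds.

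\begin{theorem}[the variance bound]\label{thm:var}
For every forest, $W(F):=\Var(2J+M)\le\alpha/4$.
\end{theorem}

\begin{theorem}[the Laplace-transform bounds]\label{thm:lap}
For every forest, $\E\,3^{-M}\le0.641^{\alpha}$ and $\E\,(3/5)^M\le(3/5)^{\alpha/2}$.
\end{theorem}

\subsection{Rooted trees and messages}

Let $F$ be a rooted tree. For a vertex $v$ let $p_v$ be the probability that $v$ is occupied
in $T_v$, and put $z_v=1+\mu(T_v-N[v])-\mu(T_v-v)$. Conditioning on $v$ gives
$\mu(T_v)-\mu(T_v-v)=p_vz_v$. Distinct branches are independent, so with $c$ running over
the children of $v$,
\begin{equation}\label{eq:up}
\frac{p_v}{1-p_v}=\prod_c(1-p_c),\qquad z_v=1-\sum_cp_cz_c .
\end{equation}
These are the standard tree recursions, used in the same form in~\cite{FLNYZ,LVZ}. They
give $p_v\le\frac12$. A leaf has $(p,z)=(\frac12,1)$, a leg has $(p,z)=(\frac13,\frac12)$, and
a stem with $d$ children has $z=1-d/2$.

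For a child $c$ of $v$, let $p'_c$ be the probability that $v$ is occupied in $F-T_c$, and
put
\[
\varepsilon_c=\mu(F-T_c)-\mu(F-T_c-v).
\]
At the root put $p'=\varepsilon=0$. Apply \eqref{eq:up} to $F-T_c$ rooted at $v$. With $c'$
running over the other children of $v$, this gives
\begin{equation}\label{eq:down}
\frac{p'_c}{1-p'_c}=(1-p'_v)\prod_{c'}(1-p_{c'}),\qquad
\varepsilon_c=p'_c\Bigl(1-\varepsilon_v-\sum_{c'}p_{c'}z_{c'}\Bigr).
\end{equation}

Let $r_v$ be the distance from $z_v$ to the interval $[0,1]$. Call $v$ \emph{good} if
\[
-\tfrac13-\tfrac12r_v\ \le\ \varepsilon_v\ \le\ \tfrac23+\tfrac12r_v .
\]
The root is good.

\begin{lemma}[the descent]\label{lem:desc}
Let $v$ be good, and let $c$ be a child of $v$ for which $r=r_c$ is largest. Then $c$ is
good, and $\varepsilon_c\le\max\bigl(\frac34,\frac{1+r}2\bigr)$.
\end{lemma}

\begin{proof}
Put $P=\sum_{c'}p_{c'}$ and $X=\sum_{c'}p_{c'}z_{c'}$. Then $p'_c\le1/(1+e^P)$ and
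$-Pr\le X\le P(1+r)$. Also $z_v=1-X-p_cz_c$, where $-r/2\le p_cz_c\le(1+r)/2$. Regard $r_v$
as a function of $X$. It is $1$-Lipschitz, so $\frac12r_v-X$ decreases and $\frac12r_v+X$
increases. At $X=-Pr$ we have $r_v\le(P+\frac12)r$. At $X=P(1+r)$ we have
$r_v\le(P+\frac12)r+(P-\frac12)_+$. Since $v$ is good,
\begin{align*}
1-\varepsilon_v-X&\le\tfrac43+\bigl(\tfrac32P+\tfrac14\bigr)r,\\
-(1-\varepsilon_v-X)&\le P-\tfrac13+\tfrac12\bigl(P-\tfrac12\bigr)_+
+\bigl(\tfrac32P+\tfrac14\bigr)r .
\end{align*}
The tangents to $e^P$ of slopes $3$ and $\frac92$ give $e^P\ge3P-\frac12$ and
$e^P\ge\frac92P-\frac{11}4$. Therefore
\[
\tfrac32P+\tfrac14\le\tfrac12(1+e^P),\qquad
P-\tfrac13+\tfrac12\bigl(P-\tfrac12\bigr)_+\le\tfrac13(1+e^P).
\]
As also $\frac43\le\frac23(1+e^P)$, \eqref{eq:down} shows that $c$ is good. For $r\le\frac12$
the first bound is at most $\frac34(2+P)\le\frac34(1+e^P)$, and its slope in $r$ is at most
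$\frac12(1+e^P)$. This gives the last claim.
\end{proof}

\subsection{The variance bound}

\emph{Idea.} Removing a stem with $d$ children lowers $\alpha$ by at least $d$. At the stem
reached by the descent, it costs at most about $d/4$ in variance.

\begin{proof}[Proof of Theorem~\ref{thm:var} and Lemma~\ref{lem:leaf}]
We use induction on the number of vertices. The quantities $W$, $\alpha$ and $\mu$ add over
components, and $W(K_1)=0$. So let $F$ be a tree with an edge, rooted anywhere.

Start at the root. While the current vertex is not a stem, move to a child that is not a
leaf and has the largest $r$ among such children. In a tie, avoid legs if possible. Leaves
have $r=0$, so Lemma~\ref{lem:desc} applies at every move. We end at a good stem $u$ with
$d$ children. Take $G$, $H$ and $\theta$ from Lemma~\ref{lem:mix}(c), and put
\[
\zeta=1+\mu(H)-\tfrac d2-\mu(G)=1-\tfrac d2-\varepsilon_u .
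\]
The law of total variance gives
\begin{equation}\label{eq:W}
W(F)=(1-\theta)W(G)+\theta W(H)+4\theta(1-\theta)\zeta^2 .
\end{equation}
By induction, $W(G)$ and $W(H)$ are at most $(\alpha-d)/4$.

\emph{The case $d\ge2$.} Here $r_u=d/2-1$, so
$-\frac13-\frac12r_u\le\varepsilon_u\le\max(\frac34,\frac d4)$. Hence
$|\zeta|\le\max(\frac34,\frac34d-1)$. By \eqref{eq:theta}, the last term of \eqref{eq:W} is
at most $0.36$, $0.62$ and $0.89$ for $d=2,3,4$. For $d\ge5$ it is at most
$2^{-d-2}(3d-4)^2<1$. So it is always at most $d/4$, as required.

\emph{The case $d=1$.} If $u$ is the root, then $F=K_2$, $\zeta=\frac12$ and $W=\frac29$.
Otherwise the parent $w$ of $u$ is good. Since $r_u=0$, the rule for ties shows that the
other children of $w$ are $l\ge0$ leaves and $j\ge0$ legs. Put $X=l/2+j/6$. Then
$r_w=(X-\frac56)_+$, and \eqref{eq:down} gives
\[
-\varepsilon_u\le\delta:=\frac{(X-\frac13)_++\frac12(X-\frac56)_+}{1+2^l(3/2)^j}.
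\]
Also $\varepsilon_u\le\frac23$, so $|\zeta|\le\frac12+\delta$. Among the components of $H$
are $l$ copies of $K_1$ and $j$ copies of $K_2$. Hence
\[
W(H)\le\frac{\alpha-1}4-\beta,\qquad\text{where }\beta=\frac l4+\frac j{36}.
\]
It remains to show that $4\theta(1-\theta)\zeta^2\le\frac14+\theta\beta$. By
\eqref{eq:theta} we have $\frac15\le\theta\le\frac13$, so it is enough to prove
\begin{equation}\label{eq:leg}
(1+2\delta)^2\le\tfrac98+\tfrac54\beta .
\end{equation}
Once $X\ge1$, raising $j$ by one multiplies the numerator of $\delta$ by at most $\frac43$
and the denominator by at least $\frac75$, so $\delta$ decreases. The values with $X\le1$,
and the values $\frac34(l-1)/(1+2^l)$ at $j=0$ and $l\ge3$, now give the following bounds.
\[
\begin{array}{c|cccccc}
&l=0,\ j\le2&l=0,\ j=3&l=0,\ j\ge4&l=1&l=2&l\ge3\\\hline
\delta\le&0&0.04&0.061&0.097&0.15&1/6\\
(1+2\delta)^2\le&1&1.17&1.259&1.426&1.69&1.78\\
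\frac98+\frac54\beta\ge&1.125&1.22&1.263&1.437&1.75&2.06
\end{array}
\]
This proves \eqref{eq:leg} and Theorem~\ref{thm:var}.

For Lemma~\ref{lem:leaf}, the bounds on $\zeta$ and \eqref{eq:theta} give
$|\theta\zeta|\le\frac12$ in both cases. Let $\ell$ be a child of $u$. Given $u\notin S$, the
mean of $|S|$ is $\mu-\theta\zeta$, and $\ell$ is occupied independently with probability
$\frac12$. So $\E(|S|\mid\ell\in S)=\mu-\theta\zeta+\frac12\in[\mu,\mu+1]$. Since
$P(\ell\in S)\le\frac12$, the other conditional mean lies in $[\mu-1,\mu]$.
\end{proof}

\subsection{The Laplace-transform bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
Let $(\tau,\rho)$ be $(\frac13,0.641)$ or $(\frac35,\sqrt{3/5})$. Put $a=\rho(\rho-\tau)\in(0,1)$
and $\lambda=(2\tau+1)/(3\rho)$. Both pairs satisfy
\begin{equation}\label{eq:pairs}
3\tau\rho+1\le4\rho^2,\qquad \lambda\le1-\tfrac a3,\qquad
(2\tau)^d+\rho^{-1}\le(2\rho)^d+\rho^d\quad(d\ge2).
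\end{equation}
For the last inequality, check $d=2$ directly. For $d\ge3$, the difference
$(2\rho)^d-(2\tau)^d$ increases with $d$ and exceeds $\rho^{-1}$ at $d=3$.

We prove $\E\tau^M\le\rho^\alpha$ by induction. Both sides multiply over components. For
$K_1$ the left side is $\tau\le\rho$, and for $K_2$ it is $\lambda\rho\le\rho$. So let $F$ be a
rooted tree with at least three vertices.

\emph{Suppose that some stem has $d\ge2$ children.} By Lemma~\ref{lem:mix}(c),
\[
\rho^{-\alpha}\,\E\tau^M\le(1-\theta)(\tau/\rho)^d+\theta\rho^{-d-1}.
\]
The right side increases with $\theta$. At $\theta=1/(2^d+1)$ it is at most $1$, by
\eqref{eq:pairs}.

Otherwise every stem is a leg. Let $u$ be the parent of a deepest leaf. Then $u$ is a leg,
it has a parent $w$, and every child of $w$ is a leaf or a leg.

\emph{Suppose that some child of $w$ is a leaf.} Then $\alpha(H)=\alpha(G)=\alpha-1$. As
$\theta\le\frac13$, we get $\rho^{-\alpha}\E\tau^M\le((1-\theta)\tau+\theta)/\rho\le\lambda\le1$.

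\emph{Suppose that the children of $w$ are $u$ and $j\ge0$ further legs.} Put $R=(2/3)^j$.
By \eqref{eq:down} we have $p'_u/(1-p'_u)\ge R/2$, so $\theta\le1/(3+R)$ by
\eqref{eq:theta}. The forest $H$ has $j$ components equal to $K_2$, and
$\alpha(H)\ge\alpha-2$. Therefore
\[
\rho^{-\alpha}\,\E\tau^M\le(1-\theta)\tau/\rho+\theta\lambda^j/\rho^2 .
\]
This is affine in $\theta$ and less than $1$ at $\theta=0$. At $\theta=1/(3+R)$ it is at most
$1$ exactly when $\lambda^j\le3\rho^2-2\tau\rho+aR$. By \eqref{eq:pairs} and the convexity
of $x\mapsto x^j$,
\[
\lambda^j\le\bigl((1-a)+\tfrac23a\bigr)^j\le1-a+aR\le3\rho^2-2\tau\rho+aR.\qedhere
\]
\end{proof}

\section{The parameter domain}\label{sec:domain}

We now prove Proposition~\ref{prop:shape}. By Lemma~\ref{lem:ker}, Theorem~\ref{thm:var} and
the oddness of $g$, it suffices to prove two implications. In both, $Y$ is an integer random
variable of the appropriate parity, with mean $\bar y$ and variance at most $\alpha/4$.
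\begin{itemize}
\item[(S)] If $\alpha\ge5$ and $\omega\le\bar y\le\omega+2$, then $\E g(M,Y)>0$.
\item[(C)] If $\alpha\ge6$ and $|\bar y|\le\omega-1$, then $\E\kappa(M,Y)>0$.
\end{itemize}
About $M$ we use only $M\le\alpha$ and Theorem~\ref{thm:lap}. We bound each kernel from
below by a quadratic in $y$, less a penalty for small $M$, and take expectations. This form
of certificate is due to Zhang and Li~\cite{ZL}; see also~\cite{LVZ}.

\subsection{Forests with independence number at least 23}

\begin{lemma}[two Gaussian bounds]\label{lem:gauss}
For $|y|\le n$ with $y\equiv n\pmod2$,
\[
\sqrt{\frac2{\pi(n+1)}}\;2^{-y^2/(n+1)}\ \le\ b_n(y)\ \le\
\sqrt{\frac2{\pi(n+\frac12)}}\;e^{-y^2/(2n+2)} .
\]
\end{lemma}

\begin{proof}
We follow the argument for the similar bounds in~\cite{LVZ}. Let $y\ge0$, and let
$y_0\in\{0,1\}$ have the parity of $n$. The ratios of consecutive binomial coefficients give
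\[
\log\frac{b_n(y_0)}{b_n(y)}=\sum_{s=y_0+1,\,y_0+3,\,\dots,\,y-1}2\artanh\frac s{n+1}.
\]
Since $\artanh x\ge x$, the sum is at least $(y^2-y_0^2)/(2n+2)$. By convexity it is at most
$\int_{y_0}^y\artanh\frac s{n+1}\,ds$. Moreover
$x^2/2\le\int_0^x\artanh=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}\le x^2\log2$. So with
$B=b_n(y_0)e^{y_0^2/(2n+2)}$,
\[
B\,2^{-y^2/(n+1)}\le b_n(y)\le B\,e^{-y^2/(2n+2)} .
\]
Along even $n$, the sequence $(n+1)b_n(0)^2$ decreases and $(n+\frac12)b_n(0)^2$ increases,
and both tend to $2/\pi$ by Wallis' formula. This bounds $B$ for even $n$. For odd $n$ use
$b_n(1)=b_{n+1}(0)$ and $\frac{n+2}{n+1}\le e^{1/(n+1)}\le\frac{n+3/2}{n+1/2}$.
\end{proof}

For the rest of this subsection put
\[
L=\alpha+2\ge25,\qquad s=\frac{M+1}L,\qquad U=\frac{M+2}L\le1,\qquad
R=\bigl(s^{-3/2}-2^{3/2}\bigr)_+ .
\]
The penalty $R$ vanishes unless $M<\alpha/2$.

\begin{lemma}[the mean penalty]\label{lem:R}
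$\E R\le8.8/L$.
\end{lemma}

\begin{proof}
Put $\tau=\frac35$, $h=L/2\ge12.5$ and $f(\sigma)=h(\sigma^{-3/2}-1)\tau^{h(1-\sigma)}$. We
claim that $f\le1.555$ on $[1/h,1]$. On $[\frac34,1]$, convexity gives
$\sigma^{-3/2}-1\le2.159(1-\sigma)$, and $\max_xx\tau^x<0.7202$; so the claim holds there.
Next,
\[
(\log f)'=h\log\tfrac53-\frac{3/2}{\sigma-\sigma^{5/2}} .
\]
This is positive at $\sigma=\frac34$. It is positive exactly on an interval, because
$\sigma-\sigma^{5/2}$ is concave. So the maximum of $f$ on $[1/h,\frac34]$ is at an end point.
Finally $f(1/h)=h(h^{3/2}-1)\tau^{h-1}$ decreases for $h\ge12.5$ and is less than $1.52$ at
$h=12.5$. The claim follows.

Taking $\sigma=2s$, so that $h(1-\sigma)=\alpha/2-M$, gives
$R\le(8.8/L)\,\tau^{M-\alpha/2}$. Now apply Theorem~\ref{thm:lap}.
\end{proof}

\begin{lemma}[the second difference]\label{lem:C}
Put $\hat\kappa=\frac14\sqrt{\pi/2}\;L^{3/2}\kappa(M,y)$. Then
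\[
\hat\kappa\ \ge\ 1-\frac{7y^2}{3(L+2)}-0.76\,R .
\]
\end{lemma}

\begin{proof}
Put $N=M+2$, $t=y^2/N$ and $Q=\frac73N/(L+2)$. We must show $\hat\kappa+Qt\ge1-0.76R$. Note
that $Q\ge\frac73\min(s,\frac12)$ and $Q\ge2.16\,U$.

\emph{The range $t\ge1$.} Use Lemma~\ref{lem:gauss} together with
\[
y^2e^{-y^2/(2N+2)}\le\frac{2(N+1)}e,\qquad
\frac{(N+1)^2(N-1)}{N^2(N+\frac12)}\le\frac{17}{16}.
\]
This gives $\hat\kappa\ge-K(1-1/t)$ with $K=0.76\min(s,\frac12)^{-3/2}=0.76(2^{3/2}+R)$.
Since $KQ\ge0.76\cdot\frac73\sqrt2$, for every real $t>0$ we have
\begin{equation}\label{eq:amgm}
-K(1-1/t)+Qt\ \ge\ 2\sqrt{KQ}-K\ \ge\ 3.16-2.15-0.76R\ \ge\ 1-0.76R .
\end{equation}

\emph{The range $t\le1$.} Lemma~\ref{lem:gauss} gives $\hat\kappa\ge U^{-3/2}(1-t)2^{-t}$. If
$U\le0.62$, then $U^{-3/2}2^{-t}\ge1$, so $\hat\kappa+Qt\ge\min(1,Q)$. This suffices, since
$Q\ge1-0.76R$ by \eqref{eq:amgm} at $t=1$. If $0.62\le U\le1$, then
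\[
\hat\kappa+Qt\ \ge\ (2.5-1.5U)(1-t)^2+2.16\,Ut .
\]
The right side is affine in $U$. It is at least $1$ at $U=1$ and at least $1.05$ at
$U=0.62$.
\end{proof}

\begin{lemma}[the first difference]\label{lem:S}
Put $\hat g=\frac12\sqrt{\pi/2}\;L\,g(M,y)$, $x=y/\sqrt L$ and $q(x)=1.75x-1.1x^2-0.19$. Then
\[
\hat g\ \ge\ q(x)-0.46\,R .
\]
\end{lemma}

\begin{proof}
\emph{The range $x\le0$.} Lemma~\ref{lem:gauss} gives $|\hat g|\le s^{-3/2}|x|e^{-x^2/2U}$.
For $v\ge0$ we have $ve^{-v^2/2}\le\min(0.607,\ 0.776v+0.06)$, the second bound coming from
the tangent at $v=0.4$. Also $U\le0.54$ when $s\le\frac12$, and $s^{-3/2}\sqrt U$ decreases
with $M$. Hence, for every $s$,
\[
|\hat g|\le2^{3/2}\bigl(0.776|x|+0.06\sqrt{0.54}\,\bigr)+0.607\sqrt{0.54}\,R
\le2.195|x|+0.125+0.46R .
\]
Finally $2.195|x|+0.125\le-q(x)$, because $0.445^2<4\cdot1.1\cdot0.065$.

\emph{The range $x\ge0$.} Here $\hat g\ge0$. We have $q\le0.507$ everywhere and $q<0$ for
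$x\ge1.48$. If $U\le0.4$, then $0.46R>0.51$. So assume $0.4\le U\le1$ and $x\le1.48$. Then
$y\le1.48\sqrt L\le0.4L-1\le M+1$, and Lemma~\ref{lem:gauss} gives
\[
\hat g\ge f_U(x):=U^{-3/2}\,x\,2^{-x^2/U}.
\]
The logarithm of $f_U(x)$ is concave in $1/U$. It therefore suffices to show $f_U\ge q$ for
$U=1$ and for $U=0.4$.

With $v=x\sqrt{2\log2}$ we have $f_1''=\sqrt{2\log2}\,(v^3-3v)e^{-v^2/2}>-1.7$, the minimum
being at $v^2=3-\sqrt6$. So $(f_1-q)''>0.5$. At $x=0.65$ we have $f_1-q>0.0022$ and
$|(f_1-q)'|<0.011$. Hence $f_1-q>0.0022-0.011^2>0$ throughout.

For $x\le1.1$ we have $f_{0.4}\ge f_1$. On $[1.1,1.48]$ the function $f_{0.4}$ is convex, and
its tangent at $1.2$ gives $f_{0.4}(1.2+v)\ge0.39-1.3v$. This exceeds
$q(1.2+v)=0.326-0.89v-1.1v^2$, because $0.41^2<4\cdot1.1\cdot0.064$.
\end{proof}

\begin{proof}[Proof of \textup{(S)} and \textup{(C)} for $\alpha\ge23$]
Here $\omega=0.6+0.4\sqrt L$. For (C) we have
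$\E Y^2\le\frac14(L-2)+0.16(\sqrt L-1)^2$. Lemmas~\ref{lem:R} and~\ref{lem:C} give
\[
(L+2)\,\E\hat\kappa\ \ge\ 0.043L+0.74\sqrt L-3.9-13.4/L .
\]
For (S), the number $\bar x=\bar y/\sqrt L$ lies between $x_0=0.4+0.6/\sqrt L\le0.52$ and
$0.92$, so $q(\bar x)\ge q(x_0)$. Lemmas~\ref{lem:R} and~\ref{lem:S} give
\[
L\,\E\hat g\ \ge\ L\,q(x_0)-1.1\cdot\tfrac14(L-2)-4.05\ \ge\ 0.059L+0.522\sqrt L-3.9 .
\]
Both lower bounds increase with $L$. At $L=25$ they exceed $0.3$ and $0.18$ respectively.
\end{proof}

\subsection{Forests with independence number from 5 to 22}

For these values we use the exact kernels and the penalty $3^{-M}$.

\datablock{Constants of the minorants}{data:const}
\[
\begin{array}{c|c|llll|l||lll|l}
\alpha&\omega&a_0&a_1&a_2&D&\text{margin}&A&\eta&D'&\text{margin}\\\hline
5&1.6&.044&.16&.03&.77&.0143&&&&\\
6,7&1.6&.043&.12&.022&.82&.0027&.154&.045&.98&.0023\\
8\text{ to }10&1.6&.033&.085&.015&1.06&.0043&.082&.018&1.27&.0033\\
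11\text{ to }14&1.7&.034&.06&.0095&1.75&.0012&.052&.01&2.4&.0015\\
15\text{ to }18&2&.027&.045&.007&3.8&.0022&.037&.006&5.4&.0016\\
19\text{ to }22&2&.02&.032&.0045&16.2&.0003&.028&.004&20&.0007
\end{array}
\]

\begin{lemma}[the minorants]\label{lem:table}
Fix a row of Data~\ref{data:const}, and let $M$ be at most the largest $\alpha$ in that row.
For all $y$ of the appropriate parity,
\[
g(M,y)\ge-a_0+a_1y-a_2y^2-D\,3^{-M},\qquad \kappa(M,y)\ge A-\eta y^2-D'\,3^{-M}.
\]
The second inequality is not claimed for the first row.
\end{lemma}

\begin{proof}
Each kernel at $(M+1,y)$ is the average of its values at $(M,y\pm1)$, so its minimum over
$y$ does not decrease with $M$. In particular $|g|\le\frac14$ for $M\ge2$ and
$\kappa\ge-\frac18$ for $M\ge3$. For $M\le2$ both kernels vanish when $|y|\ge5$. These facts,
with $g\ge0$ for $y\ge0$, settle $|y|\ge7$.

For $M\le10$ and $|y|\le6$, compare with the following values and use the parity of the
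kernels in $y$. Each list runs through $y>0$ for $g$, and $y\ge0$ for $\kappa$, in increasing
order and in steps of two. Omitted entries with $y\le6$ are zero.
\[
\begin{array}{c|l|l||c|l|l}
M&2^Mg&2^M\kappa&M&2^Mg&2^M\kappa\\\hline
0&1&2,-1&6&5,9,5&10,4,-4,-4\\
1&1&1,-1&7&14,14,6&14,0,-8\\
2&1,1&2,0,-1&8&14,28,20&28,14,-8,-13\\
3&2,1&2,-1,-1&9&42,48,27&42,6,-21\\
4&2,3,1&4,1,-2,-1&10&42,90,75&84,48,-15,-40\\
5&5,4,1&5,-1,-3&&&
\end{array}
\]

For $M\ge11$ the penalties are not needed. We have
\[
\frac{g(M+2,y)}{g(M,y)}=\frac{(M+1)(M+2)}{(M+3)^2-y^2},
\]
which is at most $1$ when $y^2\le3M+7$. So $g(M,y)$ decreases in $M\ge11$ for $1\le y\le6$,
and its values at the top of each range give these lower bounds.
\[
\begin{array}{c|cccccc}
&y=1&y=2&y=3&y=4&y=5&y=6\\\hline
11\le M\le14&.026&.052&.061&.069&.061&.052\\
11\le M\le18&.0185&.037&.0455&.053&.050&.047\\
11\le M\le22&.014&.028&.0355&.043&.042&.041
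\end{array}
\]
For $y\le0$, the values at $M=11$ and $M=12$ give $g(M,-1)\ge-0.033$ and $g\ge-0.081$, and
$g(M,0)=0$. This proves the first inequality.

For even $M$ we have $\kappa(M,0)=\kappa(M-1,1)=2g(M,1)$, which is at least $A$ by the
column $y=1$. Also $\kappa(M,2)=\frac{M-2}{M+4}\kappa(M,0)>0.02$ for $12\le M\le22$. Finally
$\kappa(M,3)\ge0$, and $\kappa\ge\min_y\kappa(11,y)=-66/2048>-0.033$. This proves the second
inequality.
\end{proof}

\begin{proof}[Proof of \textup{(S)} and \textup{(C)} for $\alpha\le22$]
Lemma~\ref{lem:table} and Theorem~\ref{thm:lap} give
\begin{align*}
\E g(M,Y)&\ge-a_0+a_1\bar y-a_2\bigl(\bar y^2+\tfrac\alpha4\bigr)-D\cdot0.641^\alpha,\\
\E\kappa(M,Y)&\ge A-\eta\bigl((\omega-1)^2+\tfrac\alpha4\bigr)-D'\cdot0.641^\alpha .
\end{align*}
The right sides are concave in $\alpha$ and in $\bar y$. So it is enough to evaluate them at
the first and last $\alpha$ of each row, with $\bar y\in\{\omega,\omega+2\}$ in the first line.
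The least values, rounded down, are the margins in Data~\ref{data:const}. All are positive.
\end{proof}

This completes the proof of Proposition~\ref{prop:shape}, and hence of
Theorem~\ref{thm:main}.

\section{The scope of the checks}\label{sec:scope}

The numerical content of the proof consists of the bounds in the proof of
Theorem~\ref{thm:var}, the inequalities~\eqref{eq:pairs}, the evaluations of elementary
functions in Section~5.1, and the comparisons in Section~5.2. All of it is printed above
and can be checked with a pocket calculator. No forest is enumerated, and no earlier
computation is used. The manuscript was written by an AI system without running any
software. Unlike the proof in~\cite{LVZ}, it has no formal verification.

\begin{thebibliography}{9}

\bibitem{AMSE} Y.~Alavi, P.~J. Malde, A.~J. Schwenk and P.~Erd\H{o}s, The vertex
independence sequence of a graph is not constrained, \emph{Congr. Numer.} 58 (1987), 15--23.

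\bibitem{BW} A.~Bj\"orner and M.~L. Wachs, Shellable nonpure complexes and posets.~I,
\emph{Trans. Amer. Math. Soc.} 348 (1996), 1299--1327.

\bibitem{FLNYZ} E.~X. Fang, J.~Lu, E.~Nevo, Y.~Yao and H.~Zheng, Unimodality of independence
polynomials for sufficiently large forests, arXiv:2609.20961 (2026).

\bibitem{KLYM} O.~Kadrawi, V.~E. Levit, R.~Yosef and M.~Mizrachi, On computing of
independence polynomials of trees, in \emph{Recent Research in Polynomials}, IntechOpen, 2023.

\bibitem{Levit} V.~E. Levit, Barrier log-concavity of large forests, arXiv:2610.22098 (2026).

\bibitem{LM} V.~E. Levit and E.~Mandrescu, Partial unimodality for independence polynomials
of K\"onig--Egerv\'ary graphs, \emph{Congr. Numer.} 179 (2006), 109--119.

\bibitem{LVZ} W.~Li, K.~Vallier and T.~Zhang, Unimodality of forest independence
polynomials, arXiv:2610.07943 (2026).

\bibitem{Woodroofe} R.~Woodroofe, Vertex decomposable graphs and obstructions to
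shellability, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3235--3246.

\bibitem{ZL} T.~Zhang and W.~Li, Unimodality of forest independence polynomials,
manuscript, Zenodo, 27 September 2026; cited here as described in~\cite{LVZ}
and~\cite{Levit}.

\end{thebibliography}

\end{document}
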